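\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}

\title[An elementary approach to $C^*$-irreducibility]{An elementary approach to $C^*$-irreducibility for reduced twisted group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of B\'edos and Omland on $C^*$-irreducible inclusions associated with normal subgroups, including its assertions on intermediate algebras and on the relative Dixmier property. The same argument characterizes $C^*$-irreducibility for commensurated subgroups.
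\end{abstract}

\maketitle

\section{Introduction}

Consider an inclusion $B\subseteq A$ of $C^*$-algebras with a common unit. Following R\o rdam \cite{Rordam}, we call it \emph{$C^*$-irreducible} when all the intermediate $C^*$-algebras $B\subseteq D\subseteq A$ are simple. It has the \emph{relative Dixmier property} \cite{Popa00} when the norm-closed convex hull of $\{u^*xu : u\in B \text{ unitary}\}$ meets $\C1$ for each $x\in A$.

Now let $H$ be a normal subgroup of a discrete group $G$, and let $\sigma$ be a two-cocycle on $G$. The main theorem of B\'edos and Omland \cite[Theorem~6.2]{BO} states that $C^*_r(H,\sigma)\subseteq C^*_r(G,\sigma)$ is $C^*$-irreducible exactly when $C^*_r(H,\sigma)$ is simple and a combinatorial condition, the relative Kleppner condition, holds. In that case the intermediate $C^*$-algebras correspond to the groups between $H$ and $G$, and the inclusion has the relative Dixmier property provided that $C^*_r(H,\sigma)$ has only one tracial state. We reprove all of this in Theorem~\ref{main}.

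The original proof writes $C^*_r(G,\sigma)$ as a twisted crossed product by $G/H$ \cite{Bedos}, and then applies three substantial results on outer actions: Kishimoto's lemma \cite{Kishimoto}, the Galois correspondence of Cameron and Smith \cite{CS}, and Popa's relative Dixmier theorem \cite{Popa00}. Kennedy and Ursu \cite{KU} have since approached intermediate algebras of crossed products through injective envelopes and a separation theorem of Magajna type. Kwa\'sniewski and Meyer \cite[Theorems~A and~B]{KM} combine this separation theorem with the theory of aperiodicity to characterize $C^*$-irreducibility, and to obtain a Galois correspondence, for regular inclusions. Their route still relies on the fact that outerness implies Kishimoto's condition for simple algebras. For trivial $\sigma$, one can also approach $C^*$-irreducibility through the Furstenberg boundary \cite{Ursu,LS}.

The results on crossed products and regular inclusions apply to algebras without traces. A twisted group algebra has a faithful trace $\tau$, and we use it to bypass all of them. Suppose that $x$ is finitely supported and $\tau(x)=0$. The relative Kleppner condition provides averages $y$ of $x$ over $H$ with arbitrarily small $2$-norm. All these averages are supported on the same finite set of cosets of $H$, so $yy^*$ is dominated by a positive element $c\in C^*_r(H,\sigma)$ of small trace. Then $c$ has a small spectral value, and simplicity allows us to average $c$, and hence $y$, to an element of small norm. For $C^*$-irreducibility and the Galois correspondence, this requires only functional calculus and the existence of a unique vector of minimal norm in a closed convex subset of a Hilbert space. For the relative Dixmier property the last average has to be taken over unitaries. That this is possible follows from a theorem of Haagerup and Zsid\'o \cite{HZ}, and we prove the case we need from textbook facts on von Neumann algebras.

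Two of the ideas involved have close precedents. The domination of $yy^*$ is a local form of the Pimsner--Popa inequality \cite{PP}, and the use of finite index to pass from irreducibility in a von Neumann algebra to averaging in norm is due to Popa \cite{Popa99,Popa00}. Identifying intermediate algebras by extracting Fourier coefficients with bimodule operations is the strategy of \cite{CS,KU}. Our contribution is the direct proof of the averaging statement, Proposition~\ref{averaging}, from which the theorem follows.

Notation is fixed in Section~\ref{prel}. Sections~\ref{kleppner} and~\ref{simple} treat averaging over $H$ and averaging in a simple $C^*$-algebra, respectively, and Section~\ref{normal} combines them to prove the theorem. In Section~\ref{comm} we pass to commensurated subgroups and obtain a twisted version of a result of Li and Scarparo \cite{LS}.

\section{Preliminaries}\label{prel}

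Throughout, $G$ is a discrete group, not necessarily countable, with identity $e$, and $\sigma\colon G\times G\to\T$ is a normalized two-cocycle. The formula $u_g\delta_k=\sigma(g,k)\delta_{gk}$ defines unitaries on $\ell^2(G)$ with $u_gu_k=\sigma(g,k)u_{gk}$. We write $A_0$ for their linear span and $A=C^*_r(G,\sigma)$ for its norm closure. The state $\tau(x)=\langle x\delta_e,\delta_e\rangle$ is a faithful trace on $A$. For $x\in A$ we put $\widehat{x}=x\delta_e$, so that
\[
\widehat{x}(g)=\tau(xu_g^*)\quad\text{and}\quad \|x\|_2:=\|\widehat{x}\|=\tau(xx^*)^{1/2}.
\]
For a subgroup $\Gamma\leq G$, we make the usual identification of $C^*_r(\Gamma,\sigma)$ with the closed span of $\{u_g:g\in\Gamma\}$. The following description of this algebra is standard.

\begin{lemma}\label{support}
We have $C^*_r(\Gamma,\sigma)=\{x\in A:\supp\widehat{x}\subseteq\Gamma\}$.
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ is clear. For each coset $C=\Gamma k$, let $p_C$ be the projection onto $\ell^2(C)$. The contraction $E(x)=\sum_C p_Cxp_C$ on $B(\ell^2(G))$ fixes $u_g$ if $g\in\Gamma$ and annihilates it otherwise, so $E(A)\subseteq C^*_r(\Gamma,\sigma)$. If $x\in A$ and $\supp\widehat{x}\subseteq\Gamma$, then $E(x)\delta_e=p_\Gamma\widehat{x}=\widehat{x}$. Hence $x=E(x)$, as $\tau$ is faithful.
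\end{proof}

From now on $H$ is a subgroup of $G$ and $B=C^*_r(H,\sigma)$.

\begin{definition}
A \emph{$B$-average} is a map $\Phi\colon A\to A$ of the form
\[
\Phi(x)=\sum_{j=1}^n w_j^*xw_j,\quad\text{where } w_j\in B \text{ and } \sum_{j=1}^n w_j^*w_j=1.
\]
It is a \emph{unitary average} if each $w_j$ is a scalar multiple of a unitary, and an \emph{$H$-average} if each $w_j$ is a scalar multiple of some $u_h$ with $h\in H$.
\end{definition}

Each of these three classes is closed under composition and convex combinations. A $B$-average is unital and completely positive, so it is contractive and satisfies the Schwarz inequality $\Phi(y)\Phi(y)^*\leq\Phi(yy^*)$.

\section{The relative Kleppner condition and averaging}\label{kleppner}

For $g\in G$, set $g^H=\{hgh^{-1}:h\in H\}$ and $C_H(g)=\{h\in H:hg=gh\}$. One calls $g$ \emph{$\sigma$-regular with respect to $H$} when $\sigma(g,h)=\sigma(h,g)$ for all $h\in C_H(g)$. This means that $u_g$ commutes with $u_h$ for all such $h$, so it depends only on the class $g^H$. The \emph{relative Kleppner condition} for $(H\leq G,\sigma)$ requires $g^H$ to be infinite for each $g\neq e$ that is $\sigma$-regular with respect to $H$.

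In the next lemma, the equivalence of (i) and (iii) is part of \cite[Proposition~4.3]{BO}, and the computation behind it goes back to Kleppner \cite{Kleppner}. Condition (ii) comes from the usual proof of the mean ergodic theorem.

\begin{lemma}\label{ergodic}
For any subgroup $H$ of $G$, the following are equivalent:
\begin{itemize}
\item[(i)] The relative Kleppner condition holds for $(H\leq G,\sigma)$.
\item[(ii)] For each $x\in A$ and $\varepsilon>0$, some $H$-average $\Psi$ satisfies $\|\Psi(x)-\tau(x)1\|_2<\varepsilon$.
\item[(iii)] $B'\cap A=\C1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) $\Longrightarrow$ (ii): Since $\tau$ is a trace, $\pi(h)\widehat{x}=u_hxu_h^*\delta_e$ defines a unitary representation $\pi$ of $H$ on $\ell^2(G)$. We have $\pi(h)\delta_g\in\T\delta_{hgh^{-1}}$, and $\pi(h)\delta_g=\sigma(h,g)\overline{\sigma(g,h)}\delta_g$ when $h\in C_H(g)$. Suppose that $\xi$ is $\pi$-invariant and $\xi(g)\neq0$. Then $|\xi|$ is constant on $g^H$, so $g^H$ is finite. Comparing the values of $\xi$ and $\pi(h)\xi$ at $g$ for $h\in C_H(g)$ shows that $g$ is $\sigma$-regular with respect to $H$. Hence $g=e$, and every invariant vector lies in $\C\delta_e$.

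The closed convex hull of $\pi(H)\widehat{x}$ has a unique vector of minimal norm, which is therefore invariant. All vectors in this hull take the value $\tau(x)$ at $e$, so that vector is $\tau(x)\delta_e$. This gives (ii).

(ii) $\Longrightarrow$ (iii): An element $x\in B'\cap A$ is fixed by every $H$-average, so $x=\tau(x)1$.

(iii) $\Longrightarrow$ (i): Let $g$ be $\sigma$-regular with respect to $H$, with $g^H$ finite. Then $u_hu_gu_h^*$ depends only on the coset $hC_H(g)$, and the finite sum
\[
z=\sum_{hC_H(g)\in H/C_H(g)}u_hu_gu_h^*
\]
commutes with $u_k$ for all $k\in H$. Thus $z$ is a scalar. As $\supp\widehat{z}=g^H$, we get $g=e$.
\end{proof}

The next lemma is the key step. It replaces an element of $A$ by a positive element of $B$ that has small trace.

\begin{lemma}\label{domination}
Suppose that $H$ is normal in $G$ and that the relative Kleppner condition holds. Let $x\in A_0$ satisfy $\tau(x)=0$, and let $\varepsilon>0$. Then there are an $H$-average $\Psi$ and a positive element $c\in B$ such that
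\[
\Psi(x)\Psi(x)^*\leq c\quad\text{and}\quad\tau(c)<\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $F$ be a nonempty finite subset of $G$ containing $\supp\widehat{x}$. Since $H$ is normal, $HFH$ is a disjoint union of finitely many cosets $Hg_1,\dots,Hg_n$. With $n$ now fixed, use Lemma~\ref{ergodic} to choose an $H$-average $\Psi$ such that $y=\Psi(x)$ satisfies $n\|y\|_2^2<\varepsilon$.

We have $y\in A_0$ and $\supp\widehat{y}\subseteq HFH$, so $y=y_1+\dots+y_n$ with $y_j$ in the span of $\{u_g:g\in Hg_j\}$. Each $y_jy_j^*$ belongs to $B$. Put $c=n\sum_jy_jy_j^*$. Then
\[
c-yy^*=\sum_{i<j}(y_i-y_j)(y_i-y_j)^*\geq0.
\]
The vectors $\widehat{y_j}$ have disjoint supports, so $\tau(c)=n\sum_j\|y_j\|_2^2=n\|y\|_2^2<\varepsilon$.
\end{proof}

\section{Simplicity and averaging}\label{simple}

The group plays no role in this section. We use only that $B$ is a unital $C^*$-algebra with a tracial state $\tau$. The first lemma is a routine consequence of the algebraic simplicity of simple unital $C^*$-algebras.

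\begin{lemma}\label{spectral}
Suppose that $B$ is simple, and let $c\in B$ be positive with $\tau(c)<\varepsilon$. Then some $B$-average $\Phi$ satisfies $\|\Phi(c)\|\leq\varepsilon$. Its coefficients $w_j$ may be taken in $(\varepsilon1-c)_+B$.
\end{lemma}

\begin{proof}
The element $a=(\varepsilon1-c)_+$ is nonzero, since otherwise $c\geq\varepsilon1$. By simplicity, $1=\sum_{j=1}^nr_jab_j$ for some $r_j,b_j\in B$. The column $(ab_j)_j$ is thus left invertible, so $s=\sum_jb_j^*a^2b_j$ is invertible. Put $w_j=ab_js^{-1/2}$. Then $\sum_jw_j^*w_j=1$, and $aca\leq\varepsilon a^2$ gives $0\leq\sum_jw_j^*cw_j\leq\varepsilon1$.
\end{proof}

The second lemma is needed only for the relative Dixmier property. It is a special case of the Haagerup--Zsid\'o theorem \cite{HZ}. To keep the paper self-contained we prove it, using the customary splitting into finite and properly infinite parts. We need the following facts from \cite[Sections~5.3, 6.3 and~8.3]{KR}.
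\begin{itemize}
\item[(a)] The unitaries of a unital $C^*$-algebra of operators are strongly dense among the unitaries of its strong closure (Kaplansky).
\item[(b)] A von Neumann algebra is the direct sum of a finite and a properly infinite one. A finite supremum of finite projections is finite. A properly infinite projection is the sum of two orthogonal projections equivalent to it.
\item[(c)] In a finite von Neumann algebra, the center-valued trace of an element lies in the norm-closed convex hull of its unitary conjugates (Dixmier).
\end{itemize}

\begin{lemma}\label{unitary}
Suppose that $B$ is simple and that $\tau$ is its only tracial state, and let $c\in B$ be positive with $\tau(c)<\varepsilon$. Then some unitary average $\Phi$ satisfies $\|\Phi(c)\|<\varepsilon$.
\end{lemma}

\begin{proof}
Assume not. Then the convex hull of the unitary conjugates of $c$ in $B$ is disjoint from the open convex set $O=\{b\in B_{\mathrm{sa}}:\max\operatorname{sp}(b)<\varepsilon\}$. Separate the two sets by a nonzero functional $\varphi$ which is bounded above on $O$. As $-B_+\subseteq O$, this functional is positive, and we normalize it to be a state. Its supremum on $O$ is then $\varepsilon$, so
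\begin{equation}\label{separation}
\varphi(u^*cu)\geq\varepsilon
\end{equation}
for every unitary $u\in B$. Let $M$ be the von Neumann algebra generated by $B$ in the GNS representation of $\varphi$, and regard $\varphi$ as a vector state. By (a), \eqref{separation} holds for every unitary $u\in M$. We obtain a contradiction by finding a convex combination of unitary conjugates of $c$ in $M$ with norm less than $\varepsilon$. The two summands in (b) can be averaged one after the other, so it suffices to do this when $M$ is finite and when $M$ is properly infinite.

Let $M$ be finite, with center-valued trace $T$. For every state $\omega$ of the center, $\omega\circ T$ gives a tracial state on $B$. Hence $T(c)=\tau(c)1$, and (c) applies.

Let $M$ be properly infinite. Fix $\eta$ with $\tau(c)<\eta<\varepsilon$, let $p\in M$ be the spectral projection of $c$ for $[0,\eta]$, and put $q=1-p$. Thus $c\leq\eta1+\|c\|q$. Lemma~\ref{spectral}, applied with $\eta$, yields $w_1,\dots,w_n$ with $pw_j=w_j$ and $\sum_jw_j^*w_j=1$. The right supports of the $w_j$ are subequivalent to $p$ and have supremum $1$. So if $z$ is a central projection and $zp$ is finite, then $z$ is finite by (b), whence $z=0$. This shows that $p$ is properly infinite.

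Given $m\geq1$, we can therefore choose partial isometries $s_{kj}\in pMp$, for $1\leq k\leq m$ and $1\leq j\leq n$, with initial projection $p$ and pairwise orthogonal ranges. The elements $v_k=\sum_js_{kj}w_j$ are isometries whose range projections are pairwise orthogonal and lie under $p$. Hence the projections $q_k=v_kqv_k^*$ are orthogonal to each other and to $q$, and
\[
U_k=v_kq+qv_k^*+1-q-q_k
\]
is a self-adjoint unitary with $U_kqU_k=q_k$. It follows that
\[
0\leq\frac1m\sum_{k=1}^mU_kcU_k\leq\eta1+\frac{\|c\|}{m}\sum_{k=1}^mq_k\leq\Bigl(\eta+\frac{\|c\|}{m}\Bigr)1,
\]
and the last constant is less than $\varepsilon$ for large $m$.
\end{proof}

\section{$C^*$-irreducibility and normal subgroups}\label{normal}

We now compose the two kinds of averages.

\begin{proposition}\label{averaging}
Suppose that $H$ is normal in $G$, that $B$ is simple, and that the relative Kleppner condition holds. Then
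\[
\inf_\Phi\|\Phi(x)-\tau(x)1\|=0\quad\text{for all }x\in A,
\]
where $\Phi$ runs over the $B$-averages. In particular, if $X\subseteq A$ is a norm-closed $B$-bimodule, then
\begin{equation}\label{bimodule}
\tau(x)1\in X\quad\text{for all }x\in X.
\end{equation}
When $B$ has only one tracial state, the infimum may be taken over the unitary averages.
\end{proposition}

\begin{proof}
Averages are unital contractions and $A_0$ is dense in $A$, so we may assume that $x\in A_0$ and $\tau(x)=0$. Given $\varepsilon>0$, take $\Psi$ and $c$ from Lemma~\ref{domination}, and put $y=\Psi(x)$. Then take $\Phi$ from Lemma~\ref{spectral}, or from Lemma~\ref{unitary} if the tracial state is unique. The Schwarz inequality gives
\[
\|\Phi(\Psi(x))\|^2=\|\Phi(y)\Phi(y)^*\|\leq\|\Phi(yy^*)\|\leq\|\Phi(c)\|\leq\varepsilon,
\]
and $\Phi\circ\Psi$ is an average of the required kind. Finally, \eqref{bimodule} holds because every $B$-average maps $X$ into itself.
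\end{proof}

We can now prove \cite[Theorem~6.2]{BO}.

\begin{theorem}[B\'edos--Omland]\label{main}
Let $H$ be a normal subgroup of $G$, and consider these conditions:
\begin{itemize}
\item[(i)] The inclusion $C^*_r(H,\sigma)\subseteq C^*_r(G,\sigma)$ is $C^*$-irreducible.
\item[(ii)] $C^*_r(H,\sigma)$ is simple and the relative Kleppner condition holds for $(H\leq G,\sigma)$.
\item[(iii)] The relative Dixmier property holds for $C^*_r(H,\sigma)\subseteq C^*_r(G,\sigma)$.
\end{itemize}
Then \textup{(iii)} $\Longrightarrow$ \textup{(i)} $\Longleftrightarrow$ \textup{(ii)}. If $C^*_r(H,\sigma)$ has only one tracial state, then also \textup{(ii)} $\Longrightarrow$ \textup{(iii)}.

When \textup{(i)} holds, $\Gamma\mapsto C^*_r(\Gamma,\sigma)$ is a bijection from the set of groups between $H$ and $G$ onto the set of $C^*$-algebras between $C^*_r(H,\sigma)$ and $C^*_r(G,\sigma)$.
\end{theorem}

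\begin{proof}
(i) $\Longrightarrow$ (ii): The algebra $B$ is simple by assumption. A self-adjoint $z\in B'\cap A$ is central in the simple unital algebra $C^*(B,z)$, so it is a scalar. Thus $B'\cap A=\C1$, and Lemma~\ref{ergodic} applies.

(ii) $\Longrightarrow$ (i): Let $J$ be a nonzero closed ideal of an intermediate $C^*$-algebra, and pick a nonzero positive $x\in J$. Since $J$ is a closed $B$-bimodule, \eqref{bimodule} gives $\tau(x)1\in J$. As $\tau(x)>0$, we get $1\in J$.

(iii) $\Longrightarrow$ (i): Take $J$ and $x$ as above. The closed convex hull of the conjugates of $x$ by unitaries of $B$ lies in $J$ and contains a scalar. Since $\tau$ is constant on this hull, the scalar is $\tau(x)1$, and again $1\in J$.

(ii) $\Longrightarrow$ (iii) when the tracial state is unique: This is the last assertion of Proposition~\ref{averaging}.

Finally, assume (i), and hence (ii). Let $D$ be an intermediate $C^*$-algebra. Then $\Gamma=\{g\in G:u_g\in D\}$ is a group containing $H$, and $C^*_r(\Gamma,\sigma)\subseteq D$. Let $x\in D$ and $g\in G$. Normality gives $u_g^*B=Bu_g^*$, so $Du_g^*$ is a closed $B$-bimodule. By \eqref{bimodule},
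\[
\widehat{x}(g)1=\tau(xu_g^*)1\in Du_g^*,
\]
that is, $\widehat{x}(g)u_g\in D$. Hence $\supp\widehat{x}\subseteq\Gamma$, and Lemma~\ref{support} shows that $D=C^*_r(\Gamma,\sigma)$. The map is therefore surjective. It is injective because, by the same lemma, $u_g\in C^*_r(\Gamma,\sigma)$ holds exactly when $g\in\Gamma$.
\end{proof}

Ursu \cite{Ursu} calls $B\subseteq A$ \emph{relatively simple} when each unital completely positive map on $A$ that is multiplicative on $B$ is faithful. For trivial $\sigma$, the next result is contained in \cite[Theorem~6.4]{BO}.

\begin{corollary}\label{relsimple}
For $H$ normal in $G$, the inclusion $B\subseteq A$ is $C^*$-irreducible if and only if it is relatively simple.
\end{corollary}

\begin{proof}
Suppose that the inclusion is $C^*$-irreducible, and let $\psi$ be a unital completely positive map on $A$ that is multiplicative on $B$. Then $B$ lies in the multiplicative domain of $\psi$, so $\ker\psi$ is a closed $B$-bimodule not containing $1$. By Theorem~\ref{main} and \eqref{bimodule}, $\tau$ vanishes on $\ker\psi$. Hence $\psi$ is faithful. Conversely, relative simplicity implies $C^*$-irreducibility for any unital inclusion \cite[Proposition~3.6]{Ursu}.
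\end{proof}

\section{$C^*$-irreducibility and commensurated subgroups}\label{comm}

The subgroup $H$ is \emph{commensurated} in $G$ when $[H:H\cap g^{-1}Hg]$ is finite for all $g\in G$. Much of Theorem~\ref{main} holds under this weaker assumption.

\begin{theorem}\label{commensurated}
Let $H$ be commensurated in $G$. Then the conditions in Theorem~\ref{main} satisfy \textup{(iii)} $\Longrightarrow$ \textup{(i)} $\Longleftrightarrow$ \textup{(ii)}, and they are all equivalent if $C^*_r(H,\sigma)$ has only one tracial state.
\end{theorem}

\begin{proof}
In the proofs of these implications, normality was used only in Lemma~\ref{domination}, to write $HFH$ as a finite union of cosets $Hg_j$ for a finite set $F$. This is still possible, because $HgH$ consists of $[H:H\cap g^{-1}Hg]$ such cosets.
\end{proof}

\begin{remark}
For trivial $\sigma$, the equivalence of (i) and (ii) in Theorem~\ref{commensurated} is due to Li and Scarparo \cite[Theorem~3.5]{LS}, who prove it by extending the action of $H$ on its Furstenberg boundary to $G$. This equivalence fails for arbitrary subgroups, by \cite[Remark~6.8]{BO}.
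\end{remark}

\begin{example}
Let $G=\Z[1/2]^2\rtimes\Z$, where the generator of $\Z$ acts by $R=\operatorname{diag}(2,1/2)$. The conjugates of $H=\Z^2$ are the groups $R^k\Z^2$, so $H$ is commensurated but not normal. Let $\theta$ be irrational. Since $\det R=1$, the formula
\[
\sigma\bigl((v,k),(w,l)\bigr)=e^{i\pi\theta\det(v,R^kw)}
\]
defines a two-cocycle on $G$. Here $C^*_r(H,\sigma)$ is the irrational rotation algebra $A_\theta$, which is simple and has only one tracial state.

If $k\neq0$, then $(v,k)^H=\{(v+h-R^kh,k):h\in\Z^2\}$ is infinite. An element $(v,0)$ is $\sigma$-regular with respect to $H$ only if $\theta\det(v,h)\in\Z$ for all $h\in\Z^2$, which forces $v=0$. The relative Kleppner condition therefore holds. By Theorem~\ref{commensurated}, the inclusion $A_\theta\subseteq C^*_r(G,\sigma)$ is $C^*$-irreducible and has the relative Dixmier property.
\end{example}

\begin{thebibliography}{99}

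\bibitem{Bedos} E.~B\'edos, \emph{Discrete groups and simple $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{109} (1991), 521--537.

\bibitem{BO} E.~B\'edos and T.~Omland, \emph{$C^*$-irreducibility for reduced twisted group $C^*$-algebras}, J. Funct. Anal. \textbf{284} (2023), no.~5, 109795; arXiv:2203.16998.

\bibitem{CS} J.~Cameron and R.~R. Smith, \emph{A Galois correspondence for reduced crossed products of simple $C^*$-algebras by discrete groups}, Canad. J. Math. \textbf{71} (2019), 1103--1125.

\bibitem{HZ} U.~Haagerup and L.~Zsid\'o, \emph{Sur la propri\'et\'e de Dixmier pour les $C^*$-alg\`ebres}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 173--176.

\bibitem{KR} R.~V. Kadison and J.~R. Ringrose, \emph{Fundamentals of the theory of operator algebras}, Vols.~I and~II, Academic Press, 1983 and 1986.

\bibitem{KU} M.~Kennedy and D.~Ursu, \emph{Intermediate subalgebras for reduced crossed products of discrete groups}, arXiv:2406.01546.

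\bibitem{Kishimoto} A.~Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple $C^*$-algebras}, Comm. Math. Phys. \textbf{81} (1981), 429--435.

\bibitem{Kleppner} A.~Kleppner, \emph{The structure of some induced representations}, Duke Math. J. \textbf{29} (1962), 555--572.

\bibitem{KM} B.~K. Kwa\'sniewski and R.~Meyer, \emph{$C^*$-irreducible regular inclusions, Galois correspondence and aperiodicity}, arXiv:2609.27518.

\bibitem{LS} K.~Li and E.~Scarparo, \emph{$C^*$-irreducibility of commensurated subgroups}, Pacific J. Math. \textbf{322} (2023), 369--380; arXiv:2210.00827.

\bibitem{PP} M.~Pimsner and S.~Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 57--106.

\bibitem{Popa99} S.~Popa, \emph{The relative Dixmier property for inclusions of von Neumann algebras of finite index}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999), 743--767.

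\bibitem{Popa00} S.~Popa, \emph{On the relative Dixmier property for inclusions of $C^*$-algebras}, J. Funct. Anal. \textbf{171} (2000), 139--154.

\bibitem{Rordam} M.~R\o rdam, \emph{Irreducible inclusions of simple $C^*$-algebras}, Enseign. Math. (2) \textbf{69} (2023), 275--314.

\bibitem{Ursu} D.~Ursu, \emph{Relative $C^*$-simplicity and characterizations for normal subgroups}, J. Operator Theory \textbf{87} (2022), 471--486.

\end{thebibliography}

\end{document}
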